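\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Bethe-type eigenstates for any number of heteronuclear atoms in a ring trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\geq 3$ atoms of two species with unequal masses and
$\delta$ interactions on a ring, and ask whether even one eigenstate
is a finite sum of plane waves in each ordering sector, as in the
known two-atom solution. For repulsive interactions, and for two
fermionic species with either sign of interaction, we prove that no
such state exists at any mass ratio if each species has at least two
atoms. The same holds for a single impurity, except possibly at the
mass ratio $2+\sqrt5$ for $N=4,5$ and at an explicit countable set of
ratios for $N=3$. For couplings of arbitrary signs these statements
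hold for all but countably many ring lengths. The three-atom exception
cannot be removed. For two ideal bosons and an impurity with mass
ratio $1+\sqrt2$, we construct exact eigenstates at infinitely many
finite couplings of either sign.
\end{abstract}

\maketitle

\section{Introduction}

Quantum gases containing two elements, such as $^{40}$K with $^{87}$Rb
or $^{6}$Li with $^{40}$K, are well established in the laboratory
\cite{Ospelkaus,Taglieber}. So are ring traps \cite{Gupta} and
one-dimensional samples with a fixed small number of atoms
\cite{Wenz}. For equal masses and equal couplings, the Bethe ansatz
solves the one-dimensional contact models
\cite{Lieb,McGuire65,Yang,Gaudin}. For unequal masses, Chen, Guan and
Chen \cite{Chen} showed that a wavefunction of the same type, a finite
sum of plane waves in each sector, solves the problem of two atoms on
a ring at every mass ratio. It is natural to ask how much of their
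solution survives when atoms are added.

The usual answer is that mass imbalance causes three-body diffraction
and destroys integrability \cite{McGuire64,Derrida,Lamacraft}. This
argument concerns general scattering states, and it does not exclude
special eigenstates or special masses. Indeed, hard-core systems are
solvable at masses related to reflection groups
\cite{Olshanii,Scoquart,Harshman}, and sums of plane waves describe
bound states of three impenetrable particles \cite{Impenetrable}. At
finite coupling, Liu, Qi, Zhang and Chen \cite{Liu} solved the problem
of two atoms with mass ratio 3 in a box, although it violates the
conventional integrability condition. Their solution led to the
asymmetric Bethe ansatz \cite{Jackson}, which can also solve just one
symmetry sector of a model \cite{Barrier}.

Less is known in the negative direction. For two atoms in a box, the
Bethe equations at other candidate mass ratios are overdetermined
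\cite{Liu,Qiu}. Qiu, Guan and Yu \cite{Qiu} note that this counting
leaves room for accidental solutions at finely tuned couplings. For
three impenetrable atoms on a ring, a numerical search found no new
solvable case \cite{Huber}. Rigorous results on trigonometric
eigenfunctions of polytopes \cite{McCartin,Rowlett} apply to the
hard-core limit. We know of no result that decides, at finite coupling
and for general $N$, whether an individual eigenstate can have Bethe
form.

In this article we treat that question for binary mixtures of bosons
or fermions. We allow any finite set of complex momenta and do not
assume that it is an orbit of a group. For repulsive mixtures and for
Fermi-Fermi mixtures with $N\geq6$, we prove that a single Bethe-type
eigenstate already forces the masses to be equal. For $N=3,4,5$ we
reduce the possible exceptions to an explicit list, and for one entry
of the list we find new exact eigenstates.

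Section II defines the model and derives the matching rules. Sections
III and IV apply them to mixtures with at least two atoms of each
species and to a single impurity. Section V draws the consequences for
the spectrum, which are collected in Theorem 1. Section VI constructs
the three-atom solutions of Theorem 2, and Sec.~VII concludes.

\section{The model and its Bethe-type states}

We take $N_a\geq2$ atoms of mass $m_a$ and $N_b\geq1$ atoms of mass
$m_b\neq m_a$ on a ring of length $L$. With $\hbar=1$ and $N=N_a+N_b$,
\begin{equation}
H=-\sum_{j}\frac{1}{2m_j}\frac{\partial^2}{\partial x_j^2}
+\sum_{j<l}g_{jl}\,\delta(x_j-x_l).
\label{H}
\end{equation}
The wavefunction and the $\delta$ function are $L$-periodic. The
coupling $g_{jl}$ equals $g\neq0$ for unlike atoms and $g_a$ or $g_b$
for like atoms, all real and finite. Each species consists of
identical bosons or identical spin-polarized fermions. The
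intraspecies coupling has no effect for fermions or for a species with
one atom, and we then set it to zero. We write $M=\sum_jm_j$,
$\mu=m_am_b/(m_a+m_b)$, $\alpha=m_a/m_b$, and
\begin{equation}
\tau_a=\frac{2m_a}{m_a+m_b},\qquad \tau_b=2-\tau_a .
\end{equation}
The angles $\theta_a,\theta_b\in(0,\pi/2)$ are defined by
$\tau_{a,b}=2\cos\theta_{a,b}$. We call an angle rational if it is a
rational multiple of $\pi$.

The walls $x_j-x_l\in L\mathbb{Z}$ cut $\mathbb{R}^N$ into sectors. Up
to a translation in $L\mathbb{Z}^N$, each sector is one of
\[
C_\sigma:\quad x_{\sigma_1}<\dots<x_{\sigma_N}<x_{\sigma_1}+L ,
\]
where $\sigma$ is a permutation. A \emph{Bethe-type state} is a
nonzero eigenfunction of $H$, with the required exchange symmetry,
that is a finite sum
\begin{equation}
\Psi(\mathbf{x})=\sum_{\kk\in\mathbb{C}^N}A_\sigma(\kk)\,
e^{\ii\kk\cdot\mathbf{x}}
\label{ansatz}
\end{equation}
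with constant amplitudes in each $C_\sigma$. We say that $\kk$
\emph{occurs} in $C_\sigma$ if $A_\sigma(\kk)\neq0$, and we call
$v_j=k_j/m_j$ its velocities.

Distinct plane waves are linearly independent. Hence every occurring
$\kk$ has $\sum_jk_j^2/2m_j=E$, and invariance under translation by
$(L,\dots,L)$ gives $K=\sum_jk_j\in2\pi\mathbb{Z}/L$. Since total
momentum is conserved, the terms with a given $K$ form an eigenstate
by themselves. We therefore take $K$ to be the same for all terms.

Consider two orderings that differ by the interchange of neighbors $j$
and $l$. Label their sectors by the sign of $x=x_j-x_l$, and put
$u=v_j-v_l$. The only other momentum with the same energy and the same
restriction to the wall $x=0$ is $s_{jl}\kk$, the result of the
elastic collision
\begin{equation}
v_j\to v_j-\frac{2m_lu}{m_j+m_l},\quad
v_l\to v_l+\frac{2m_ju}{m_j+m_l}.
\label{collision}
\end{equation}
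At the wall $\Psi$ is continuous, and its derivative in $x$ at fixed
center of mass jumps by $2\mu_{jl}g_{jl}\Psi$, where $\mu_{jl}$ is the
reduced mass of the pair. Let $A_\pm$ and $B_\pm$ be the amplitudes of
$\kk$ and $s_{jl}\kk$. For $u\neq0$ these conditions read
\begin{align}
A_++B_+&=A_-+B_-,\label{w1}\\
\ii u\,(A_+-A_-)&=g_{jl}\,(A_++B_+),\label{w2}
\end{align}
as for two atoms \cite{Chen}. For $u=0$ we have $s_{jl}\kk=\kk$, and
they become $A_+=A_-$ and $g_{jl}A_+=0$. Three rules follow.

(R1) \emph{If $g_{jl}\neq0$ and $\kk$ occurs on one side of the wall,
then $u\neq0$ and $s_{jl}\kk$ occurs on at least one side.} Indeed,
$u=0$ or $B_+=B_-=0$ would give $A_+=A_-=0$.

(R2) \emph{If $\kk$ occurs on one side, then $\kk$ or $s_{jl}\kk$
occurs on the other.} Indeed, $A_-=B_-=0$ is equivalent to
$A_+=B_+=0$. In particular, $\Psi$ does not vanish identically in any
sector.

(R3) \emph{Let $j$ and $l$ be like atoms, and let $\kk$ occur on the
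side $x_j<x_l$. Then $s_{jl}\kk$ occurs on the same side, unless
$g_{jl}\neq0$ and $u=\ii g_{jl}$.} Here $s_{jl}$ exchanges $k_j$ and
$k_l$, and we may assume $u\neq0$. If $g_{jl}=0$, exchange symmetry
and Eq.~(\ref{w2}) give $B_-=\pm A_+=\pm A_-$. Otherwise the atoms are
bosons, so $A_\pm=B_\mp$, and Eq.~(\ref{w2}) becomes
\[
(\ii u-g_{jl})B_-=(\ii u+g_{jl})A_- .
\]

The exception in (R3) is the string condition familiar from the
attractive Bose gas. To handle it, we introduce the field
$F=\mathbb{Q}(\alpha)=\mathbb{Q}(\tau_a)$ and the $F$-vector space
\begin{equation}
\Gamma=\ii g_aF+\ii g_bF .
\end{equation}
This is a countable subset of the imaginary axis. We write $v\equiv
v'$ if $v-v'\in\Gamma$. When (R3) fails to exchange two velocities,
they are congruent, so leaving them in place has the same effect
modulo $\Gamma$. Composing transpositions of neighbors gives a fourth
rule.

(R4) \emph{Let $\kk$ occur in a sector. For any permutation of a block
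of consecutive like atoms, some $\kk'$ occurs in the same sector whose
velocities are congruent to the permuted velocities of $\kk$.}

Our aim is to show that every occurring momentum satisfies
\begin{equation}
v_j\equiv v_l\quad\text{for all atoms } j,l .
\label{key}
\end{equation}
The collisions (\ref{collision}) have coefficients in $F$ and preserve
this property. By (R2), it is therefore enough to prove it in one
sector.

\section{Mixtures with at least two atoms of each species}

We begin with a statement about three neighbors, which is valid for
any $N_b\geq1$. Suppose that $\theta_a$ is irrational. Let $\kk$ occur
in a sector where two $a$ atoms, labeled $1,2$, and a $b$ atom,
labeled $3$, are consecutive in some order. Rearranging these three
atoms gives six sectors, which we name $123$, $213$, and so on. Let
$\mathcal{K}$ be the finite set of momenta that occur in at least one
of them. By exchange symmetry, $s_{12}\mathcal{K}=\mathcal{K}$.

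Define a sequence $w_n$, $n\in\mathbb{Z}$, by $w_0=v_1-v_3$,
$w_{-1}=v_3-v_2$ and
\begin{equation}
w_{n+1}+\tau_aw_n+w_{n-1}=0 .
\label{rec}
\end{equation}
Let $\kk^n$ be the momentum with
\[
(v_1-v_3,\;v_2-v_3)=(w_n,\,-w_{n-1}),
\]
for which $k_1+k_2+k_3$ and the momenta of all other atoms are the
same as for $\kk$. Then $\kk^0=\kk$, and Eq.~(\ref{collision}) gives
\begin{equation}
s_{13}\kk^n=s_{12}\kk^{n+1},\qquad s_{23}\kk^n=s_{12}\kk^{n-1}.
\label{ladder}
\end{equation}
By (R1), $(w_0,w_{-1})\neq(0,0)$. The characteristic roots
$-e^{\pm\ii\theta_a}$ of Eq.~(\ref{rec}) are not roots of unity, so
the $\kk^n$ are all different. Hence there are a smallest index $n_-$
and a largest index $n_+$ with $\kk^n\in\mathcal{K}$.

By Eq.~(\ref{ladder}), $s_{13}\kk^{n_+}\notin\mathcal{K}$. Rule (R1)
then excludes $\kk^{n_+}$ from the four sectors in which 1 and 3 are
neighbors, so it occurs only in $123$ or $321$. The momentum
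$s_{12}\kk^{n_+}$ occurs in neither of these, since otherwise
$\kk^{n_+}$ would occur in $213$ or $312$ by exchange symmetry. Thus
the exception in (R3) must apply. Writing $d_n=w_n+w_{n-1}$ for the
value of $v_1-v_2$ at $\kk^n$, we obtain
\[
g_a\neq0,\qquad d_{n_+}=\pm\ii g_a .
\]
The same argument with 1 and 2 interchanged gives $d_{n_-}=\pm\ii
g_a$. Moreover, atoms 2 and 3 are neighbors in $123$ and $321$. So
(R1) and Eq.~(\ref{ladder}) give $\kk^{n_+-1}\in\mathcal{K}$, and
$n_-<n_+$.

The sequence $d_n$ also obeys Eq.~(\ref{rec}). Since $d_{n_-}\equiv0$,
solving the recurrence modulo $\Gamma$ yields
\[
0\equiv d_{n_+}\equiv
\pm\frac{\sin[(n_+-n_-)\theta_a]}{\sin\theta_a}\;d_{n_-+1}.
\]
The coefficient is an integer polynomial in $\tau_a$, so it lies in
$F$. It is nonzero because $\theta_a$ is irrational. Therefore
$d_{n_-+1}\equiv0$, and then $d_n\equiv0$ for all $n$. Finally,
$(2-\tau_a)w_n=d_n+d_{n+1}$ gives $w_n\equiv0$. We have proved the
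following.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\theta_a$ be irrational.
A Bethe-type state can exist only if $g_a\neq0$. If two $a$ atoms and
one $b$ atom are consecutive in a sector, their velocities are
congruent for every momentum that occurs there. For $N_b\geq2$ the
same holds with $a$ and $b$ interchanged.}\medskip

The two angles cannot both be rational. If they were, $\tau_a$ and
$2-\tau_a$ would be algebraic integers with all conjugates in
$[-2,2]$. All conjugates of $\tau_a-1$ would then lie in $[-1,1]$,
while $|\tau_a-1|<1$. Their product would be an integer of modulus
less than one, hence zero. This gives $\tau_a=1$, that is, $m_a=m_b$.

Now let $N_a,N_b\geq2$, so that Lemma 1 applies to at least one
species. Take a sector in which all $a$ atoms precede all $b$ atoms.
By Lemma 1, the two atoms at the boundary between the blocks have
congruent velocities for every occurring momentum. By (R4), the
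velocities of any chosen $a$ atom and any chosen $b$ atom can be
brought to this boundary modulo $\Gamma$. Hence \emph{Eq.~(\ref{key})
holds for every $\alpha\neq1$ when $N_a,N_b\geq2$.}

\section{A single impurity}

For $N_b=1$ only the angle $\theta_a$ is available, and it may be
rational. Here we use the periodic boundary condition. Label the
impurity by $0$ and the host atoms by $1,\dots,N_a$. Let $C$ be the
sector with $x_0<x_1<\dots<x_{N_a}$.

Suppose that Eq.~(\ref{key}) fails in $C$. Then there is an $F$-linear
map $f:\mathbb{C}\to F$, vanishing on $\Gamma$, such that the finite
set
\[
U=\bigl\{\bigl(f(v_j-v_0)\bigr)_{j=1}^{N_a}:\ \kk\text{ occurs in }C\bigr\}
\]
contains a nonzero vector. By (R4), $U$ is invariant under
permutations of the coordinates.

If $\kk$ occurs in $C$, then by (R1) $s_{01}\kk$ occurs in $C$ or in
the sector $x_1<x_0<x_2<\dots<x_{N_a}$. The translation $x_1\to x_1+L$
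maps the latter onto $x_0<x_2<\dots<x_{N_a}<x_1$, which is a copy of
$C$ with the hosts permuted. In either case some host permutation of
$s_{01}\kk$ occurs in $C$. It follows that $U$ is invariant under all
the involutions
\begin{equation}
R_j:\quad u_j\to-u_j,\quad u_l\to u_l-\tau_au_j\quad(l\neq j).
\end{equation}

On the first two coordinates, $R_1R_2$ acts with determinant 1 and
trace $\tau_a^2-2$, so its eigenvalues are $e^{\pm2\ii\theta_a}$. Some
vector of $U$ has $u_1\neq0$, and its orbit is finite. Hence
$\theta_a$ is rational. This step is the analog of the finiteness
condition of Ref.~\cite{Liu}. For $N_a=2$ we stop here.

For $N_a\geq3$, write $\theta_a=2\pi h/d$ in lowest terms. Since
$0<\theta_a<\pi/2$ and $\theta_a\neq\pi/3$, we have $d\geq5$ and
$d\neq6$. For each $h'$ coprime to $d$ there is a field embedding
$F\to\mathbb{R}$ that sends $\tau_a$ to $\tau'=2\cos(2\pi h'/d)$. Let
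$U'$ consist of the images of the nonzero vectors of $U$ and their
negatives. This finite set is invariant under the maps $R_j'$ obtained
by replacing $\tau_a$ with $\tau'$. The sum $S(u)=\sum_lu_l$
transforms as
\begin{equation}
S(R_j'u)=S(u)-[2+(N_a-1)\tau']\,u_j .
\end{equation}
Choose $u\in U'$ with maximal $S$. Then $S(u)\geq0$ and $u\neq0$, so
some $u_j$ is positive, and the bracket cannot be negative. Nor can it
vanish, for then $\tau'$ would be rational and negative, and thus
equal to $\tau_a>0$. Every conjugate therefore satisfies
\begin{equation}
\tau'>-\frac{2}{N_a-1}\geq-1 .
\label{conj}
\end{equation}

Take $h'=(d-1)/2$ if $d$ is odd, $h'=d/2-1$ if $4$ divides $d$, and
$h'=d/2-2$ otherwise. This $h'$ is coprime to $d$. Unless $d=10$, it
lies between $d/3$ and $d/2$, which gives $\tau'\leq-1$ and
contradicts Eq.~(\ref{conj}). Thus $d=10$ and $\theta_a=\pi/5$, that
is, $\alpha=2+\sqrt5$. The conjugate $\tau'=(1-\sqrt5)/2$ in
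Eq.~(\ref{conj}) then gives $N_a\leq4$.

Together with Sec.~III, this proves \emph{Eq.~(\ref{key}) for all
systems other than}

\smallskip
(E1) $N_a=2$, $N_b=1$, and $\theta_a$ rational;

(E2) $N_a=3$ or $4$, $N_b=1$, and $\alpha=2+\sqrt5$.
\smallskip

\noindent The angle $\pi/5$ in (E2) is that of the icosahedral
reflection groups, which also appear in the hard-core models of
Refs.~\cite{Scoquart,Harshman}.

\section{The energy of Bethe-type states}

Throughout this section we exclude (E1) and (E2). Since $m_j/M\in F$,
Eq.~(\ref{key}) gives $v_j=K/M+\ii y_j$ with $\ii y_j\in\Gamma$ and
$\sum_jm_jy_j=0$. The $y_j$ are real, and by (R1) they are not all
zero. This is impossible if $g_a=g_b=0$, because then $\Gamma=\{0\}$.
In general it gives
\begin{equation}
E-\frac{K^2}{2M}=-\frac12\sum_jm_jy_j^2=-\epsilon<0 .
\label{energy}
\end{equation}
The kinetic energy at total momentum $K$ is at least $K^2/2M$, so
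Eq.~(\ref{energy}) is impossible if all couplings are nonnegative.

There remain the states below $K^2/2M$ in mixtures with interacting
bosons and some attraction. We now exclude these for all but countably
many $L$, at fixed masses, couplings and atom numbers.

Since $\Gamma$ is countable and independent of $L$, there are only
countably many choices of the integer $\nu=KL/2\pi$ and of the finite
set of vectors $\mathbf{y}$, all with the same $\epsilon$. Fix one
choice. The amplitudes solve a finite homogeneous linear system, made
up of the matching conditions, exchange symmetry and periodicity. Its
coefficients depend on $L$ only through the entire functions
\[
e^{\ii k_jL}=\exp(2\pi\ii\nu m_j/M-m_jy_jL).
\]
A nonzero solution exists exactly where all maximal minors vanish.
This happens either on a discrete set of $L$ or for every $L$. Suppose
the latter.

Rescale the ring to unit length and drop the exchange symmetry. At
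fixed $\nu$, the operator $L^2(H-K^2/2M)$ becomes $T+LV$. Here $T\geq0$
is the internal kinetic energy, which has discrete spectrum. The
contact term $V$ is form bounded with respect to $T$ with relative
bound zero, so analytic perturbation theory applies \cite{Kato}. By
assumption $-\epsilon L^2$ is an eigenvalue for all $L>0$. Letting
$L\to0$ shows that $T$ has a zero mode, which can only be the
center-of-mass plane wave. For small $L$ our eigenvalue is therefore
the lowest one and is simple. Its first-order term must vanish, so
\begin{equation}
\sum_{j<l}g_{jl}=0 .
\label{sumg}
\end{equation}
Fix such a small $L$. Dividing $\Psi$ by the center-of-mass plane
wave, we may take $K=0$. We may also take $\Psi\geq0$, because
replacing $\Psi$ by $|\Psi|$ does not raise the energy.

We remove the cusps of $\Psi$ by a Jastrow factor, a device known from
the regularity theory of Coulomb wavefunctions \cite{Fournais}. Near
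the origin put
\[
\Psi=e^{J}\phi,\qquad J=\sum_{j<l}\mu_{jl}g_{jl}|x_j-x_l| .
\]
Then $\phi$ is $C^1$ and is smooth up to the boundary of each sector,
where it obeys
\begin{equation}
\sum_j\frac{\partial_j^2\phi+2\,\partial_jJ\,\partial_j\phi
+(\partial_jJ)^2\phi}{m_j}=-2E\phi .
\label{phi}
\end{equation}
This elliptic equation has bounded coefficients, so Harnack's
inequality \cite{Gilbarg} gives $\phi>0$.

Take a point near the origin where like atoms $1,2$ and an unlike atom
$3$ coincide and no other atoms do. Six sectors meet there. Across the
wall $x_j=x_l$ the Hessian of $\phi$ jumps by a multiple of
$(\mathbf{e}_j-\mathbf{e}_l)\otimes(\mathbf{e}_j-\mathbf{e}_l)$, where
$\mathbf{e}_j$ are the coordinate unit vectors. The six jumps met in
one circuit add up to zero, and the three tensors are linearly
independent. Hence the jumps at opposite half-walls cancel. The sum of
the Hessians in two opposite sectors is thus the same for all three
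opposite pairs.

Let $J_0$ be the part of $J$ that comes from pairs within $\{1,2,3\}$.
Its gradient changes sign between opposite sectors, whereas $J-J_0$ is
linear near the point. Adding Eq.~(\ref{phi}) for opposite sectors and
using $\phi>0$, we find that $\sum_j(\partial_jJ_0)^2/m_j$ is the same
in all six sectors. With $\beta=m_1g_{12}/2$ and $\gamma=\mu g$, the
orders $132$ and $123$ give
\[
\frac{2(\beta+\gamma)^2}{m_1}
=\frac{(\beta+\gamma)^2+(\beta-\gamma)^2}{m_1}+\frac{4\gamma^2}{m_3},
\]
so $g_{12}=2\mu g/m_3$. This means that
\begin{equation}
g_a=\tau_ag,\qquad\text{and}\quad g_b=\tau_bg\ \text{ if }N_b\geq2 .
\label{line}
\end{equation}
All $g_{jl}$ then have the sign of $g$, which contradicts
Eq.~(\ref{sumg}). Each of the countably many choices therefore
contributes only a discrete set of lengths. This completes the proof
of the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N\geq3$, $m_a\neq m_b$
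and $g\neq0$, and exclude the cases (E1) and (E2). Nothing is excluded
if $N\geq6$ or if $N_a,N_b\geq2$.}

(i) \emph{If $g>0$ and $g_a,g_b\geq0$, there is no Bethe-type state.}

(ii) \emph{If $g_a=g_b=0$, in particular for two fermionic species,
there is no Bethe-type state for either sign of $g$.}

(iii) \emph{For arbitrary couplings there is no Bethe-type state with
$E\geq K^2/2M$. For all $L$ outside a countable set there is none at
any energy.}\medskip

The bound states needed a separate argument because the sequence
$\kk^n$ of Sec.~III really can terminate. On the infinite line, with
the couplings (\ref{line}) and $g<0$, the function $e^J$ is an
eigenstate at every mass ratio. It is the unequal-mass form of
McGuire's bound state \cite{McGuire64}. Finiteness of the set of
momenta alone thus places no restriction on the masses.

As an example, take $^{40}$K and $^{87}$Rb with the nominal ratio
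$87/40$ used in Ref.~\cite{Chen}. Then $\tau_a$ and $\tau_b$ are
rational but not integers, so both angles are irrational and Theorem 1
applies for every $N\geq3$. Moreover, $^{40}$K is a fermion. By Lemma
1, a mixture with at least two potassium atoms has no Bethe-type state
for any $L$, any $g\neq0$ and any rubidium-rubidium coupling.

\section{Analytical solutions for three atoms}

We turn to the exceptional cases and consider an impurity in an ideal
host, $N_b=1$ and $g_a=0$. The amplitudes do not change across walls
between host atoms. A single set $A(\kk)$ therefore describes the
whole region $0<x_j-x_0<L$, $j=1,\dots,N_a$.

Write $\kk'=s_{0j}\kk$, $z=e^{\ii k_jL}$ and $z'=e^{\ii k_j'L}$. At
the wall $x_j=x_0$ periodicity gives $A_+=A(\kk)$ and $A_-=zA(\kk)$,
and likewise for $\kk'$. Since $u=(k_j-k_j')/2\mu$,
Eqs.~(\ref{w1}) and (\ref{w2}) become
\begin{gather*}
(1-z)A(\kk)+(1-z')A(\kk')=0,\\
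\ii\,\frac{k_j-k_j'}{2\mu}\,(1-z)A(\kk)=g\,[A(\kk)+A(\kk')].
\end{gather*}
If $\kk$ occurs, so does $\kk'$ by (R1), and hence $z=1$ exactly when
$z'=1$. Otherwise we use $1/(1-z)=[1+\ii\cot(k_jL/2)]/2$. The two
equations then say that $(1-z)A$ changes sign under $s_{0j}$ and that
$\cot(k_jL/2)-k_j/\mu g$ is unchanged. The other collisions $s_{0l}$
leave $k_j$ fixed. On each orbit $\mathcal{O}$ of occurring momenta
under the $s_{0j}$, we therefore have
\begin{equation}
\cot\frac{k_jL}{2}-\frac{k_j}{\mu g}=\Lambda_j
\quad\text{for all }\kk\in\mathcal{O},
\label{BAE}
\end{equation}
with constants $\Lambda_1,\dots,\Lambda_{N_a}$, possibly infinite.

Conversely, let $\mathcal{O}$ be a finite orbit with
$K\in2\pi\mathbb{Z}/L$ that satisfies Eq.~(\ref{BAE}) with finite
$\Lambda_j$. Suppose it carries signs $\chi(\kk)=\pm1$ with
$\chi(s_{0j}\kk)=-\chi(\kk)$. Then
$A(\kk)=\chi(\kk)\prod_j(1-e^{\ii k_jL})^{-1}$ solves all the matching
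conditions. In terms of $\xi_j=x_j-x_0-L/2\in(-L/2,L/2)$, the
eigenfunction is, up to a constant,
\begin{equation}
\Psi=e^{\ii Kx_0}\sum_{\kk\in\mathcal{O}}\chi(\kk)
\prod_{j=1}^{N_a}\frac{e^{\ii k_j\xi_j}}{\sin(k_jL/2)} .
\label{wave}
\end{equation}
Its exchange symmetry has to be checked separately.

This derivation also holds for one host atom. There
$k_1,k_1'=m_aK/M\pm k$, and Eq.~(\ref{BAE}) reduces to
\[
\frac{k}{\mu g}=\frac{\sin kL}{\cos(m_aKL/M)-\cos kL},
\]
the quantization condition of Ref.~\cite{Chen}. For equal masses the
collisions are permutations, and we recover McGuire's impurity
equations \cite{McGuire65}. Equations of the same separated form were
found for two atoms in a box in Ref.~\cite{Qiu}.

For unequal masses and $N_a\geq2$, Eq.~(\ref{BAE}) has more equations
than unknowns, but a symmetric orbit can make most of them coincide.
Take $N_a=2$ and $\theta_a=\pi/4$, so that
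\[
\alpha=1+\sqrt2,\qquad\tau_a=\sqrt2 .
\]
At $K=0$ the collision $s_{01}$ is $k_1\to-k_1-\sqrt2\,k_2$, and
$s_{02}$ is obtained by interchanging the indices. Put $q=\alpha p$.
Applying the two collisions alternately to $(k_1,k_2)=(p,p)$ gives
\[
(p,p)\to(-q,p)\to(-q,q)\to(-p,q)\to(-p,-p),
\]
and four more steps close the orbit. The signs $\chi$ alternate along
this octagon. Every host momentum is $\pm p$ or $\pm q$. With
$\Lambda_1=\Lambda_2=0$, all of Eq.~(\ref{BAE}) reduces to
\begin{equation}
p\tan\frac{pL}{2}=q\tan\frac{qL}{2}=\mu g .
\label{pq}
\end{equation}
Thus we need two roots of the two-atom equation at $K=0$ whose ratio
is $1+\sqrt2$.

To find them, choose integers $n\geq1$ and $r$ with
$|r-\alpha n|<1/\sqrt2$. Every $n$ admits at least one such $r$.
Consider the equation
\begin{equation}
\alpha\eta-\arctan\frac{\tan\eta}{\alpha}=\pi(r-\alpha n),
\qquad|\eta|<\frac{\pi}{2}.
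\label{eta}
\end{equation}
Its left side is odd in $\eta$, has derivative
$\alpha-\alpha/(\alpha^2\cos^2\eta+\sin^2\eta)>0$, and tends to
$\pm\pi/\sqrt2$ at the endpoints. So there is exactly one root. It has
the sign of $r-\alpha n$, which is nonzero because $\alpha$ is
irrational. Set
\begin{equation}
p=\frac{2(\pi n+\eta)}{L},\qquad g=\frac{p\tan\eta}{\mu}.
\label{pg}
\end{equation}
Then $qL/2=\pi r+\arctan(\alpha^{-1}\tan\eta)$, and Eq.~(\ref{pq})
holds. The numbers $S_p=\sin(pL/2)$ and $S_q=\sin(qL/2)$ are nonzero,
and Eq.~(\ref{wave}) is twice
\begin{align}
\Psi={}&\frac{\cos[p(\xi_1+\xi_2)]}{S_p^2}
-\frac{\cos[q(\xi_1-\xi_2)]}{S_q^2}\nonumber\\
&+\frac{\cos(q\xi_1-p\xi_2)+\cos(p\xi_1-q\xi_2)}{S_pS_q}.
\label{octagon}
\end{align}
This function is symmetric in the two host atoms. Its energy can be
read off from the momentum $(-q,q)$, for which the impurity is at
rest. Finally, the numbers $r-\alpha n$ are dense in their allowed
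interval, so $\eta$ comes arbitrarily close to $\pm\pi/2$. Since
$p>\pi/L$, the couplings (\ref{pg}) are unbounded above and below.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider two bosons with
$g_a=0$ and one impurity, with $m_a/m_b=1+\sqrt2$. For all integers
$n\geq1$ and $r$ with $|r-\alpha n|<1/\sqrt2$, define $p$ and $g$ by
Eqs.~(\ref{eta}) and (\ref{pg}), and let $q=\alpha p$. Then
Eq.~(\ref{octagon}) is an exact eigenstate with $K=0$ and
$E=q^2/m_a$. On a given ring, infinitely many repulsive and infinitely
many attractive couplings arise in this way.}\medskip

The simplest choices are $(n,r)=(1,3)$, which is repulsive, and
$(n,r)=(1,2)$, which is attractive. They show that parts (i) and (ii)
of Theorem 1 would be false without the exception (E1).

\section{Conclusions}

We have determined how far the Bethe-type solution of two
heteronuclear atoms on a ring extends to larger systems. For repulsive
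mixtures and Fermi-Fermi mixtures with at least two atoms of each
species, or with at least six atoms in all, not one eigenstate has
this form at any mass ratio $\alpha\neq1$. For three atoms such states
do exist, and we have given an infinite family in closed form at the
mass ratio $1+\sqrt2$.

Two questions remain open. We have not decided which other entries of
(E1) and (E2) support Bethe-type states, although for an ideal host
they must solve the explicit equations (\ref{BAE}). For interacting
bosons with some attraction, we have not excluded Bethe-type states
below $K^2/2M$ at a countable set of ring lengths. Our results concern
finite sums of plane waves with constant amplitudes. They do not rule
out exact solutions of other kinds, such as the integral
representations of Ref.~\cite{Derrida}.

\end{document}
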